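\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of the $2.675$-Approximation for $k$-median,\\ and Near-Independence in Dependent Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byrka, Pensyl, Rybicki, Srinivasan and Trinh obtained a $(2.675+\eps)$-approximation for $k$-median by rounding bi-point solutions at a loss of $1.3371+\eps$. Their proof, like that of its later improvement, depends on a computer search through a nonlinear program. We prove by hand that a loss of $4/3$ is achievable with $k+300$ facilities. This gives the ratio $8/3+\eps<2.667+\eps$ in time $N^{O(1/\eps)}$, in place of $N^{O((1/\eps)\log(1/\eps))}$. We also give a short proof of their theorem on near-independence in dependent rounding, with a smaller error term and no restriction on the ratio of the weights.
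\end{abstract}

\section{Introduction and High-Level Details}

The paper of Byrka et al.\ \cite{BPRST} has two principal results: a rounding theorem for $k$-median, which yields the ratio $2.675+\eps$, and a theorem on dependent rounding. We prove a stronger form of each. Sections~\ref{sec:intro-kmed} and~\ref{sec:intro-dep} describe the results, and Section~\ref{sec:perspective} says which ideas are borrowed.

\subsection{The $k$-median problem}\label{sec:intro-kmed}

An instance consists of facilities $\F$, clients $\J$, a metric $d$ on $\F\cup\J$, and an integer $k$; its size is denoted by $N$. Opening a set $T\subseteq\F$ costs $\sum_{j\in\J}d(j,T)$, and $OPT$ is the least cost of a set of at most $k$ facilities.

\begin{definition}[Bi-point solution]\label{def:bipoint}
A bi-point solution consists of nonempty sets $\F_1,\F_2\subseteq\F$ with $|\F_1|\le k\le|\F_2|$, and numbers $a,b\ge0$ with $a+b=1$ and $a|\F_1|+b|\F_2|=k$. Its cost is $aD_1+bD_2$, where $D_1,D_2$ are the costs of $\F_1,\F_2$.
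\end{definition}

Jain and Vazirani \cite{JV} rounded bi-point solutions at a loss of $2$. Li and Svensson \cite{LS} lowered the loss to $1.366\ldots+\eps$ by opening $O(1/\eps)$ extra facilities, and showed how to remove the extra facilities afterwards. Byrka et al.\ \cite[Theorem~3.14]{BPRST} reached $1.3371(1+\eta)$ with $O(\log(1/\eta))$ extra facilities. Their main case compares nine algorithms through a nonlinear program, which is bounded by examining about eight million intervals. Three boundary cases are treated separately, two of them also by computer. Gowda, Pensyl, Srinivasan and Trinh \cite{GPST} removed the boundary cases and reached $1.3064+\eps$ with $O((1/\eps)\log(1/\eps))$ extra facilities, again by a computer-assisted proof.

Better ratios for $k$-median have since been found without rounding bi-point solutions. These include $2+\eps$ \cite{CGLSS,BGH1}, ratios below $2$ \cite{BGH2,Buhai}, and an announced $1+2/e+\eps$ \cite{OAI}. The proofs are much more involved than the one here. For example, the iterative rounding of \cite{BGH1,BGH2} needs a preprocessing of the LP solution, a potential function for each client, and a biased process that controls the number of open facilities.

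\smallskip\noindent\textbf{Our result.}
Every bi-point solution can be rounded to at most $k+300$ facilities of expected cost at most $\frac43(aD_1+bD_2)$ (Theorem~\ref{thm:main}). Since $4/3<1.3371$, this contains the rounding theorem of \cite{BPRST}. To pass from it to $k$-median (Corollary~\ref{cor:kmedian}) we use the same two published results as \cite{BPRST}. Nothing else is taken without proof.

\begin{theorem}[Jain, Mahdian and Saberi \cite{JMS}, as stated in \cite{LS}]\label{thm:jms}
A bi-point solution of cost at most $2\cdot OPT$ can be found in polynomial time.
\end{theorem}

\begin{theorem}[Li and Svensson \cite{LS}]\label{thm:ls}
Suppose that an algorithm opens at most $k+c$ facilities at cost at most $\gamma\cdot OPT$, where $\gamma>1$. Then for every $\eps>0$ there is a $(\gamma+\eps)$-approximation for $k$-median whose running time is $N^{O(c/\eps)}$ times that of the given algorithm.
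\end{theorem}

We return the best of three solutions. The first, \textsc{Star}, is the rounding of Li and Svensson. It exceeds the bi-point cost by about $2abD_2$, which is acceptable unless $D_2$ is large. The other two start from one of the given sets and open $k$ facilities. \textsc{Add} adds to $\F_1$ random members of a certain set $W\subseteq\F_2$, and \textsc{Drop} deletes members of $W$ from $\F_2$. What \textsc{Drop} loses beyond a multiple of $D_2$ is proportional to what \textsc{Add} gains, so one of the two is good when $D_2$ is large. The proof ends with an inequality in the single variable $a$.

\subsection{Dependent rounding with almost-independence on small subsets}\label{sec:intro-dep}

Given $p\in(0,1)^n$ and real weights $w_1,\dots,w_n$, dependent rounding produces a random $X\in[0,1]^n$ with the following properties. We call a number \emph{fractional} if it lies in $(0,1)$.
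\begin{description}
\item[(A0)] At most one $X_i$ is fractional.
\item[(A1)] $\E[X_i]=p_i$ for every $i$.
\item[(A2)] $\sum_iw_iX_i=\sum_iw_ip_i$ always.
\item[(A3)] If the weights are positive, then $\E[\prod_{i\in S}X_i]\le\prod_{i\in S}p_i$ and $\E[\prod_{i\in S}(1-X_i)]\le\prod_{i\in S}(1-p_i)$ for every $S\subseteq[n]$.
\end{description}
Let $\alpha=\min_i\min\{p_i,1-p_i\}$, and suppose that the weights are positive and within a factor $\rho$ of each other. Byrka et al.\ \cite[Theorem~2.10]{BPRST} showed that, for $\rho\le2$, processing the variables in random order makes any $t$ of them nearly independent, with error parameter $16t/(7n\alpha^3)$. For the same algorithm and every $\rho$, we obtain the error parameter $\rho^2t/(n\alpha^2)$ (Theorem~\ref{thm:dep}). A variance bound takes the place of their case analysis: a variable must move by at least $\alpha/\rho$ each time it survives a newcomer, and a martingale in $[0,1]$ cannot do so often.

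\subsection{Perspective}\label{sec:perspective}

The algorithm \textsc{DepRound} is that of \cite{BPRST}, which builds on \cite{AS,Sri}. Our analysis of it keeps their view of a permutation as a sequence of gaps. Leaving several variables fractional in order to gain independence is an idea of \cite{BPRST,HPST}. \textsc{Star} and its cost analysis are from \cite{LS}, in the form given in \cite{GPST}. The map $\sigma$ and the set $C$ of Section~\ref{sec:round} are from \cite{JV}. Sorting facilities by a ratio of distances and singling out the top $a(|\F_2|-|\F_1|)$ is from \cite{BPRST}. The particular ratio we use is from \cite{GPST}, and the solutions that make up \textsc{Add} and \textsc{Drop} are of the kind searched over there.

Three steps are, to our knowledge, new. The main one is the choice of probabilities in \textsc{Drop}, which removes the threshold ratio from the analysis (Lemma~\ref{lem:drop}) and so makes the nonlinear program unnecessary. The others are the random grouping of Lemma~\ref{lem:groups} and the variance argument of Lemma~\ref{lem:survive}. The $k$-median result does not use Section~\ref{sec:limited}.

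\section{Dependent rounding with near-independence on small subsets}

\subsection{The \textsc{Simplify} subroutine and \textsc{DepRound}}

\textsc{Simplify} acts on two fractional coordinates $x_i,x_j$. Take a line through the point $(x_i,x_j)$ along which $w_ix_i+w_jx_j$ is constant. It meets $[0,1]^2$ in a segment. Move to one of the two endpoints, with the probabilities that make the expected move zero. At least one of the two coordinates is then integral.

\textsc{DepRound} starts from $x=p$ and lets the coordinates \emph{arrive} in uniformly random order. If an earlier coordinate is still fractional when a new one arrives, \textsc{Simplify} is applied to the two. The final vector is $X$.

\begin{lemma}\label{lem:basic}
\textsc{DepRound} takes $O(n)$ steps and satisfies (A0)--(A3).
\end{lemma}
\begin{proof}
After each arrival has been processed, at most one of the coordinates that have arrived is fractional. This gives (A0). Each step preserves the means and the weighted sum, which gives (A1) and (A2). With positive weights, the two changes in a step have mean zero and opposite signs. Hence neither $x_ix_j$ nor $(1-x_i)(1-x_j)$ increases in expectation, and both products in (A3) are supermartingales.
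\end{proof}

\subsection{Rounding in random groups}

For $k$-median we need near-independence only for pairs, and we can afford several fractional coordinates.

\begin{lemma}\label{lem:groups}
Let $w\in\mathbb{R}^n$, let $a,b>0$ with $a+b=1$, and let $M\ge1$ be an integer. We can efficiently sample $X\in[0,1]^n$ with at most $M$ fractional coordinates such that $\E[X_i]=b$, $\sum_iw_iX_i=b\sum_iw_i$, and
\[
\E[X_i(1-X_j)]\le(1+1/M)\,ab\qquad\text{for all }i\ne j.
\]
\end{lemma}
\begin{proof}
Put each index into one of $M$ groups, uniformly and independently. Run \textsc{DepRound} separately in each group, with all $p_i=b$. Only the last claim needs an argument. Condition on the groups. If $i$ and $j$ are in different groups, then $X_i$ and $X_j$ are independent and the expectation is $ab$. Otherwise it is at most $\min\{a,b\}\le2ab$, and this case has probability $1/M$.
\end{proof}

\subsection{Limited dependence}\label{sec:limited}

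Now let the weights be positive with $\max_iw_i\le\rho\min_iw_i$, and put $\kappa=\rho^2/\alpha^2$. Fix disjoint sets $I^+,I^-\subseteq[n]$ whose union $I$ has size $t\ge1$, and put
\[
\lambda=\prod_{i\in I^+}p_i\prod_{i\in I^-}(1-p_i).
\]
Throughout, we condition on the order of arrival within $I$, say $i_1,\dots,i_t$, and on the order within $J=[n]\setminus I$. The permutation is then determined by its \emph{gaps}: $m_0$ members of $J$ arrive before $i_1$, and $m_r$ of them arrive between $i_r$ and $i_{r+1}$. The vector $(m_0,\dots,m_{t-1})$ is uniform among the $\binom nt$ nonnegative integer vectors with sum at most $n-t$.

\emph{Phase $r$} begins with the arrival of $i_r$ and ends just before that of $i_{r+1}$; phase $t$ lasts until the end. Let $y_r$ stand for $x_{i_r}$ if $i_r\in I^+$, and for $1-x_{i_r}$ if $i_r\in I^-$. Write $q_r$ for its initial value, $V_r$ for its value at the end of phase $r$, and $Y_r$ for its final value. Thus $\lambda=\prod_rq_r$. For $r<t$ let $Z_r$ indicate that $V_r$ is fractional, and set $Z_t=0$. If $Z_r=0$ then $Y_r=V_r$, so
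\begin{equation}\label{eq:sandwich}
V_r(1-Z_r)\le Y_r\le V_r+Z_r .
\end{equation}

\begin{lemma}\label{lem:survive}
Condition on $m_0,\dots,m_{r-1}$ and on the run before phase $r$. Then $V_r$ has mean $q_r$, whatever the remaining gaps are. If $r<t$, then also $\sum_m\E[Z_r\mid m_r=m]\le\kappa q_r$, where $m$ ranges over the possible values of $m_r$.
\end{lemma}
\begin{proof}
The coordinate $y_r$ is untouched before phase $r$, and every step preserves its mean. This proves the first claim.

For the second, consider the run in which $i_r$ is followed by all remaining members of $J$. Let $u_m$ be the value of $y_r$ once $i_r$ and $m$ of these members have been processed. Given $m_r=m$, the variable $V_r$ is distributed as $u_m$.

Suppose that $m\ge1$ and $u_m$ is fractional. Then $i_r$ was paired with the $m$th newcomer, and the newcomer became integral. The newcomer moved by at least $\alpha$, so $|u_m-u_{m-1}|\ge\alpha/\rho$. Now $(u_m)$ is a martingale in $[0,1]$ with mean $q_r$. Its increments are orthogonal and its last term has variance at most $q_r(1-q_r)$. Therefore
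\[
\sum_{m\ge1}\Pr[u_m\text{ is fractional}]\le\kappa\sum_{m\ge1}\E[(u_m-u_{m-1})^2]\le\kappa q_r(1-q_r).
\]
The term $m=0$ adds at most $1\le\kappa q_r^2$.
\end{proof}

\begin{lemma}\label{lem:product}
For $K\subseteq[t-1]$ let $U_K=\prod_{r\in K}Z_r\prod_{r\in[t]\setminus K}V_r$. Then $\E[U_\emptyset]=\lambda$ and $\E[U_K]\le(\kappa t/n)^{|K|}\lambda$.
\end{lemma}
\begin{proof}
Let $c=|K|$. Fix the $t-c$ gaps whose indices are not in $K$; there are $\binom{n-c}{t-c}$ ways to do so. Sum $\E[U_K\mid m_0,\dots,m_{t-1}]$ over the possible values of the other $c$ gaps, with larger indices summed innermost.

We remove the factors of $U_K$ in the order $r=t,\dots,1$. The factors with index below $r$ are determined by the run before phase $r$, whose distribution depends only on $m_0,\dots,m_{r-1}$. So Lemma~\ref{lem:survive} applies: a factor $V_r$ contributes exactly $q_r$, and a factor $Z_r$, together with the sum over $m_r$, contributes at most $\kappa q_r$. The sum is thus at most $\kappa^c\lambda$, with equality when $c=0$. Hence
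\[
\E[U_K]\le\kappa^c\lambda\binom{n-c}{t-c}\Big/\binom nt\le(\kappa t/n)^c\lambda,
\]
again with equality when $c=0$.
\end{proof}

These two lemmas give the theorem on dependent rounding.

\begin{theorem}\label{thm:dep}
Let $\theta=\rho^2t/(n\alpha^2)$. The output of \textsc{DepRound} satisfies
\[
\bigl(1-(t-1)\theta\bigr)\lambda\le\E\Bigl[\prod_{i\in I^+}X_i\prod_{i\in I^-}(1-X_i)\Bigr]\le(1+\theta)^{t-1}\lambda .
\]
\end{theorem}
\begin{proof}
The product in question is $\prod_rY_r$. By \eqref{eq:sandwich}, and since $\prod_r(1-Z_r)\ge1-\sum_rZ_r$ and $V_r\le1$,
\[
U_\emptyset-\sum_{r<t}U_{\{r\}}\le\prod_rY_r\le\sum_{K\subseteq[t-1]}U_K .
\]
Take expectations and apply Lemma~\ref{lem:product}. The bounds do not depend on the orders within $I$ and $J$, so they hold unconditionally.
\end{proof}

If $\rho\le2$, then $\theta\le2t/(n\alpha^3)$ because $\alpha\le1/2$. Theorem~2.10 of \cite{BPRST} is the same statement with the larger value $16t/(7n\alpha^3)$ in place of $\theta$.

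\section{A simple bi-point rounding algorithm}\label{sec:round}

\subsection{Preliminaries}

Fix a bi-point solution and let $\Delta=|\F_2|-|\F_1|$, so that
\[
k=|\F_1|+b\Delta=|\F_2|-a\Delta .
\]
In particular $a\Delta$ and $b\Delta$ are integers. If one of $a$, $b$, $\Delta$, $D_1$ is zero, then one of $\F_1,\F_2$ is feasible and costs at most $aD_1+bD_2$. We therefore assume that all four are positive. We also take $\F_1$ and $\F_2$ to be disjoint, by making a co-located copy of each common facility.

For a client $j$, let $i_1$ and $i_2$ be its nearest facilities in $\F_1$ and $\F_2$, at distances $d_1$ and $d_2$. Then $d(i_1,i_2)\le d_1+d_2$.

\paragraph{Stars.} Attach each facility of $\F_2$ to its nearest facility in $\F_1$. The \emph{star} with \emph{center} $i\in\F_1$ has as its \emph{leaves} the set $S_i$ of facilities attached to $i$.

\paragraph{The set $W$.} For $i\in\F_1$ let $\sigma(i)$ be its nearest facility in $\F_2$. Choose any $C\subseteq\F_2\setminus\sigma(\F_1)$ with $|C|=\Delta$, and put
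\[
r_i=d(i,\sigma(i)),\qquad R_i=d(i,C),\qquad g_i=r_i/R_i\in[0,1],
\]
where $0/0=0$. Let $L$ consist of the $\min\{a\Delta,|\F_1|\}$ facilities of $\F_1$ with the largest $g_i$. Let $g$ be the largest $g_i$ outside $L$, with $g=0$ if $L=\F_1$. Then
\begin{equation}\label{eq:threshold}
gR_i\le r_i\quad\text{for }i\in L,\qquad\qquad r_i\le gR_i\quad\text{for }i\in\F_1\setminus L .
\end{equation}
The set $\F_2\setminus C$ has $|\F_1|$ members, of which at most $|\F_1|-|L|$ lie in $\sigma(\F_1\setminus L)$. So we can choose $B\subseteq\F_2\setminus C$ with $|B|=|L|$ that avoids $\sigma(\F_1\setminus L)$. Put $W=B\cup C$, and note that $\Delta\le|W|\le(1+a)\Delta$.

\subsection{Main algorithm}

Let $M=150$. The algorithm runs the following three procedures and returns the cheapest outcome.

\begin{description}
\item[\textsc{Star}.] Sample $X\in[0,1]^{\F_1}$ by Lemma~\ref{lem:groups}, with $w_i=|S_i|-1$. For each $i\in\F_1$, open $\lceil X_i|S_i|\rceil$ uniformly random leaves from $S_i$, and open $i$ unless $X_i=1$.
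\item[\textsc{Add}.] Open $\F_1$ and a uniformly random subset of $W$ of size $b\Delta$.
\item[\textsc{Drop}.] Let $Q$ be a uniformly random subset of $C$ of size $a\Delta$. Open a set $T$ which is one of
\[
T_1=\F_2\setminus Q,\qquad T_2=\F_2\setminus B,\qquad T_3=L\cup\bigl(\F_2\setminus(B\cup Q)\bigr),
\]
chosen independently of $Q$ with respective probabilities
\[
\frac1{1+a},\qquad\frac{ag}{1+a},\qquad\frac{a(1-g)}{1+a}.
\]
\end{description}

\subsection{Counting the opened facilities}

\begin{lemma}\label{lem:count}
\textsc{Add} and \textsc{Drop} open $k$ facilities, and \textsc{Star} opens at most $k+2M$.
\end{lemma}
\begin{proof}
This is immediate for \textsc{Add}, $T_1$ and $T_3$. The set $T_2$ is used only if $g>0$, and then $|B|=|L|=a\Delta$. In \textsc{Star}, the star of $i$ opens $1+w_iX_i$ facilities if $X_i$ is integral, and at most two more than this otherwise. The total is at most $|\F_1|+b\sum_iw_i+2M$, and $\sum_iw_i=\Delta$.
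\end{proof}

\subsection{Cost analysis}

\begin{lemma}\label{lem:star}
The expected cost of \textsc{Star} is at most $aD_1+bD_2+2(1+1/M)\,abD_2$.
\end{lemma}
\begin{proof}
Fix a client $j$, and let $i_3$ be the center of the star containing $i_2$. The facility $i_1$ is closed only if $X_{i_1}=1$, and given $X$, the facility $i_2$ is closed with probability at most $1-X_{i_3}$. So $i_1$ and $i_2$ are closed with probabilities at most $b$ and $a$, respectively. If $i_1=i_3$ they are never both closed. Otherwise both are closed with probability at most $\E[X_{i_1}(1-X_{i_3})]\le(1+1/M)ab$.

Whenever $i_2$ is closed, $i_3$ is open, and $d(j,i_3)\le d_2+d(i_2,i_1)\le d_1+2d_2$. The cost of $j$ is therefore at most
\[
\min\{d_1,d_2\}+|d_1-d_2|\cdot\one[\text{the nearer of $i_1,i_2$ is closed}]+2d_2\cdot\one[\text{both are closed}].
\]
Whichever facility is nearer, the first two terms have expectation at most $ad_1+bd_2$. Now sum over $j$.
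\end{proof}

The next lemma is the key step. The set $T_1$ alone would satisfy it with $a$ in place of $a/(1+a)$. The set $T_2$ improves on this when $g$ is large, and $T_3$ does so when $g$ is small.

\begin{lemma}\label{lem:drop}
In \textsc{Drop}, for all $i\in\F_1$ and $i'\in W$,
\[
\Pr[i'\notin T]\le a\qquad\text{and}\qquad\E\bigl[\one[i'\notin T]\cdot d(i,T)\bigr]\le\frac a{1+a}\,d(i,i').
\]
\end{lemma}
\begin{proof}
The first two rows below give $1+a$ times the probability that the column is chosen and $i'$ is closed. The last two rows give upper bounds on $d(i,T)$.
\[
\begin{array}{l|ccc}
 & T_1 & T_2 & T_3\\\hline
i'\in B & 0 & ag & a(1-g)\\
i'\in C & a & 0 & a^2(1-g)\\\hline
i\in L & r_i & R_i & 0\\
i\notin L & r_i & r_i & r_i
\end{array}
\]
The third row holds because $\sigma(i)\in T_1$, $C\subseteq T_2$ and $L\subseteq T_3$. The fourth holds because $\sigma(i)\notin W$ when $i\notin L$.

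Each of the first two rows has sum at most $a(1+a)$, which proves the first claim. For the second, we must show that the inner product of the rows of $i'$ and $i$ is at most $a\,d(i,i')$. By \eqref{eq:threshold}, the four inner products are
\begin{align*}
i'\in B,\ i\in L:&\quad agR_i\le ar_i, &
i'\in C,\ i\in L:&\quad ar_i,\\
i'\in B,\ i\notin L:&\quad ar_i, &
i'\in C,\ i\notin L:&\quad a\bigl(1+a(1-g)\bigr)r_i\le a(2-g)gR_i\le aR_i .
\end{align*}
Finally, $r_i\le d(i,i')$ always, and $R_i\le d(i,i')$ when $i'\in C$.
\end{proof}

\begin{lemma}\label{lem:pair}
The expected cost $Z$ of the cheaper of \textsc{Add} and \textsc{Drop} satisfies
\[
(1+a+a^2)\,Z\le(2+a)\,aD_1+\frac{1+3a}{1+a}\,bD_2 .
\]
\end{lemma}
\begin{proof}
Let $e_j=\max\{d_1-d_2,0\}$, and let $P$ be the sum of $e_j$ over the clients with $i_2\in W$. \textsc{Add} opens all of $\F_1$, and opens each member of $W$ with probability $b\Delta/|W|\ge b/(1+a)$. Hence
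\begin{equation}\label{eq:add}
Z\le D_1-\frac b{1+a}\,P .
\end{equation}
In \textsc{Drop}, a client with $i_2\notin W$ pays at most $d_2$. A client with $i_2\in W$ pays at most
\[
d_2+\one[i_2\notin T]\cdot\bigl(e_j+d(i_1,T)\bigr).
\]
Since $d(i_1,i_2)\le2d_2+e_j$, Lemma~\ref{lem:drop} bounds the expectation of this by $d_2+ae_j+\frac a{1+a}(2d_2+e_j)$. Hence
\begin{equation}\label{eq:drop}
Z\le\frac{1+3a}{1+a}\,D_2+\frac{a(2+a)}{1+a}\,P .
\end{equation}
Add $a(2+a)$ times \eqref{eq:add} to $b$ times \eqref{eq:drop}. The terms in $P$ cancel, and $a(2+a)+b=1+a+a^2$.
\end{proof}

\subsection{Combining the bounds}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given any bi-point solution, opens at most $k+300$ facilities and has expected cost at most $\frac43(aD_1+bD_2)$.
\end{theorem}
\begin{proof}
The number of facilities is given by Lemma~\ref{lem:count}. Scale the metric so that $aD_1+bD_2=1$, and let $v=bD_2$. If $6av\le150/151$, then by Lemma~\ref{lem:star} the expected cost of \textsc{Star} is at most $1+\frac{151}{150}\cdot2av\le\frac43$.

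Suppose instead that $6av>150/151$. Substituting $aD_1=1-v$ in Lemma~\ref{lem:pair} gives
\[
(1+a)(1+a+a^2)\,Z\le(1+a)(2+a)-(1+a^2)\,v .
\]
Multiplying by $6a$ and using $(1+a^2)\,6av\ge1+a^2-\frac2{151}$, we obtain
\[
6a(1+a)(1+a+a^2)\Bigl(\frac43-Z\Bigr)\ge H(a)-\frac2{151},
\]
where
\begin{align*}
H(a)&=8a(1+a)(1+a+a^2)-6a(1+a)(2+a)+1+a^2\\
&=1-4a-a^2+10a^3+8a^4\\
&=(1+2a)(1-3a)^2+2a^2(1-2a)^2 .
\end{align*}
If $a\le\frac14$, the first summand in the last line is at least $\frac1{16}$. If $a\ge\frac14$, then
\[
H(a)\ge\tfrac32(1-3a)^2+\tfrac18(1-2a)^2=14\bigl(a-\tfrac{19}{56}\bigr)^2+\tfrac3{224}.
\]
In both cases $H(a)>\frac2{151}$, so $Z\le\frac43$.
\end{proof}

\begin{corollary}\label{cor:kmedian}
For every $\eps\in(0,1]$ there is a randomized algorithm for $k$-median that runs in time $N^{O(1/\eps)}$, opens at most $k$ facilities, and with high probability has cost at most $(\frac83+\eps)\,OPT$.
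\end{corollary}
\begin{proof}
Theorems~\ref{thm:jms} and~\ref{thm:main} give at most $k+300$ facilities of expected cost at most $\frac83OPT$. By Markov's inequality, one run costs at most $(\frac83+\frac\eps2)OPT$ with probability $\Omega(\eps)$. The best of $\Theta(N/\eps^2)$ runs therefore fails to do so with probability $e^{-\Omega(N/\eps)}$. Apply Theorem~\ref{thm:ls} with $c=300$ and error $\eps/2$, and take a union bound over its $N^{O(1/\eps)}$ calls to this algorithm.
\end{proof}

\section{Discussion}

Only \textsc{Star} opens more than $k$ facilities, and we have not tried to minimize the number $300$. Because this number does not depend on $\eps$, the faster of the two alternatives in the dichotomy theorem of \cite{BPRST} holds on every instance.

The best factor for bi-point rounding with $O(1)$ extra facilities lies between $1.272$ and $1.3064$ \cite{GPST}. The upper bound uses several thresholds where we use one. It would be interesting to know whether probabilities that depend on these thresholds, as in \textsc{Drop}, can remove the computer from that proof too.

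\begin{thebibliography}{99}
\small
\bibitem{AS} A.~Ageev and M.~Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.} 8(3), 2004.

\bibitem{Buhai} R.-D.~Buhai, V.~Cohen-Addad, H.~Fleischmann, A.~Gupta, A.~Jub\'es Monforte, M.~R.~Pittu, M.~Stouras, O.~Svensson and L.~Vogl. A better-than-2 approximation for $k$-median, Parts I and II. arXiv:2610.18144 and arXiv:2610.17172, 2026.

\bibitem{BGH2} J.~Byrka, Y.~Guo, Y.~S.~Hu, S.~Li, Y.~Shin, P.~Vajanopath, C.~Wan and Z.~Wang. Iterative randomized rounding for $k$-median in general and Euclidean metrics. arXiv:2610.31229, 2026.

\bibitem{BGH1} J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan and Z.~Wang. $k$-Clustering via iterative randomized rounding. arXiv:2604.06046, 2026.

\bibitem{BPRST} J.~Byrka, T.~Pensyl, B.~Rybicki, A.~Srinivasan and K.~Trinh. An improved approximation for $k$-median, and positive correlation in budgeted optimization. \emph{ACM Trans. Algorithms} 13(2), 2017. Theorem numbers refer to the corrected version of arXiv:1406.2951.

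\bibitem{CGLSS} V.~Cohen-Addad, F.~Grandoni, E.~Lee, C.~Schwiegelshohn and O.~Svensson. A $(2+\varepsilon)$-approximation algorithm for metric $k$-median. \emph{STOC} 2025. arXiv:2503.10972.

\bibitem{GPST} K.~N.~Gowda, T.~Pensyl, A.~Srinivasan and K.~Trinh. Improved bi-point rounding algorithms and a golden barrier for $k$-median. \emph{SODA} 2023. arXiv:2210.13395.

\bibitem{HPST} D.~G.~Harris, T.~Pensyl, A.~Srinivasan and K.~Trinh. Dependent randomized rounding for clustering and partition systems with knapsack constraints. \emph{AISTATS} 2020. arXiv:1709.06995.

\bibitem{JMS} K.~Jain, M.~Mahdian and A.~Saberi. A new greedy approach for facility location problems. \emph{STOC} 2002.

\bibitem{JV} K.~Jain and V.~V.~Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM} 48(2), 2001.

\bibitem{LS} S.~Li and O.~Svensson. Approximating $k$-median via pseudo-approximation. \emph{SIAM J. Comput.} 45(2), 2016. arXiv:1211.0243.

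\bibitem{OAI} OpenAI. The approximation threshold for metric $k$-median. Preprint, github.com/openai/math, September 2026.

\bibitem{Sri} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. \emph{FOCS} 2001.
\end{thebibliography}

\end{document}
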